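# A short proof of the Esmeral–Maximenko theorem on radial Toeplitz operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esmeral and Maximenko proved that the eigenvalue sequences of Toeplitz operators with bounded radial symbols on the Fock space are dense in the bounded sequences that are uniformly continuous for the metric $|\sqrt m-\sqrt n|$. We give a short, self-contained proof. If $f$ is an even entire function with $|f(z)|\le Me^{\tau|\operatorname{Im}z|}$, one contour integral shows that $(f(\sqrt n))_{n\ge0}$ is *exactly* the eigenvalue sequence of a bounded symbol. Fejér smoothing then gives the theorem. The method also yields an explicit formula for the approximating symbols, which Esmeral and Maximenko asked for in 2025.

## 1. Introduction

Let $\mathcal F^2$ be the space of entire functions in $L^2(\mathbb C,\pi^{-1}e^{-|z|^2}dA)$, and let $P$ be the orthogonal projection onto it. For $a\in L^\infty(0,\infty)$, the radial Toeplitz operator $T_a$ on $\mathcal F^2$ is defined by $T_aF=P(a(|\cdot|)F)$. Integration in polar coordinates shows that $T_a$ is diagonal in the orthonormal basis $z^n/\sqrt{n!}$, with eigenvalues

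$$
\gamma_a(n)=\frac1{n!}\int_0^\infty a(\sqrt r)\,e^{-r}r^n\,dr,\qquad n=0,1,2,\dots
$$

This formula is due to Grudsky and Vasilevski [6]. For a bounded complex sequence $\sigma=(\sigma(n))_{n\ge0}$, put

$$
\omega_\sigma(\delta)=\sup\bigl\{|\sigma(m)-\sigma(n)|:\ |\sqrt m-\sqrt n|\le\delta\bigr\}.
$$

Let $\mathrm{RO}$ be the set of bounded sequences with $\omega_\sigma(\delta)\to0$ as $\delta\to0$. These are the bounded uniformly continuous functions on a metric space, so they form a C\*-subalgebra of $\ell^\infty$.

**Theorem 1** (Esmeral–Maximenko [3]). *The set $\{\gamma_a:a\in L^\infty(0,\infty)\}$ is a dense subset of $\mathrm{RO}$ in the supremum norm. Consequently, the C\*-algebra generated by the operators $T_a$ is the norm closure of the set of these operators, and it is isometrically isomorphic to $\mathrm{RO}$.*

### Earlier proofs

The original proof [3] treats large and small indices separately. For large $n$, it shows that $\gamma_a(n)$ is asymptotic to a Gaussian convolution evaluated at $\sqrt n$, and it inverts this convolution approximately by Wiener's division lemma. The remaining indices are corrected by a second density theorem, for $c_0$, proved with the Hahn–Banach theorem. Dewage and Ólafsson [2] extended the result to quasi-radial symbols.

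The simplest alternative proof I know is that of Dewage and Mitkovski [1]. It uses quantum harmonic analysis, a Laplacian on operators, and the associated heat equation. Its approximation step rests on Fulsche's theorem [5] that every operator on which the Weyl translations act norm-continuously is a norm limit of Toeplitz operators with bounded symbols. That theorem refines a density theorem of Xia [10].

Esmeral and Maximenko [4] later made their $c_0$ step constructive using Laguerre polynomials. They asked there for a simple formula approximating a general sequence in $\mathrm{RO}$.

### What is new

We deduce Theorem 1 from the following exact statement.

**Proposition 2.** *Let $f$ be an even entire function with $|f(z)|\le Me^{\tau|\operatorname{Im}z|}$ for all $z\in\mathbb C$, where $\tau\ge1$. Then there is a bounded continuous function $a$ on $(0,\infty)$ such that*

$$
\gamma_a(n)=f(\sqrt n)\qquad\text{for all } n\ge0 .
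$$

The resulting proof treats all indices at once. It needs no Gaussian approximation of the kernel, no Wiener theorem, no duality, no separate argument for $c_0$, and no theory of the Toeplitz algebra. Its tools are the residue theorem, Fourier inversion, and Stirling's bound

$$
\Gamma(r+1)\le 3\,r^{r+1/2}e^{-r}\qquad(r\ge1). \tag{1}
$$

Sections 2 and 3 contain the whole proof. Section 4, which is not needed for Theorem 1, answers the question from [4].

Several ingredients are classical or borrowed. The contour integral is the one in Hardy's proof of Ramanujan's master theorem [7, Ch. XI]. Approximation by entire functions of exponential type goes back to Bernstein. Fejér smoothing in the variable $\sqrt n$ already appears in [3], as does the use of consecutive differences for the easy inclusion. Symbols have also been recovered from operators in [9], where they may be unbounded, and in [8], where boundedness is a condition to be tested. To my knowledge, Proposition 2, the proof of Theorem 1 through it, and the formula in Section 4 are new.

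## 2. Proof of Proposition 2

Since $f$ is even, $g(s)=f(\sqrt s)$ is entire, and $|g(s)|\le Me^{\tau\sqrt{|s|}}$. If $c+it=(x+iy)^2$ with $c>0$, then $x^2\ge c$ and $2xy=t$, so $|y|\le |t|/(2\sqrt c)$. Hence

$$
|g(c+it)|\le M\exp\Bigl(\frac{\tau|t|}{2\sqrt c}\Bigr)\qquad(c>0,\ t\in\mathbb R). \tag{2}
$$

This growth is offset by the decay of the gamma function. Euler's integral gives $\zeta^{-w}\Gamma(w)=\int_0^\infty u^{w-1}e^{-\zeta u}\,du$ when $\operatorname{Re}w>0$ and $\operatorname{Re}\zeta>0$. Take $w=c+it$ and $\zeta=e^{\pm i\theta}$, with the sign of $t$, and pass to absolute values. Since $\cos\theta\ge1-\theta^2/2\ge e^{-\theta^2}$ on $[0,1]$, we obtain

$$
|\Gamma(c+it)|\le\frac{\Gamma(c)\,e^{-\theta|t|}}{(\cos\theta)^{c}}\le\Gamma(c)\,e^{c\theta^2-\theta|t|}\qquad(c>0,\ 0\le\theta\le1). \tag{3}
$$

Define $a$ by

$$
a(\sqrt r)=\frac{e^r}{2\pi i}\int_{c-i\infty}^{c+i\infty}\Gamma(s+1)\,g(s)\,r^{-s-1}\,ds\qquad(r>0,\ c>-1). \tag{4}
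$$

By (3) with $\theta=1$ and the relation $\Gamma(w)=\Gamma(w+1)/w$, the product $\Gamma(s+1)g(s)$ decays exponentially as $|\operatorname{Im}s|\to\infty$, uniformly in each vertical strip. Thus the integral converges, $a$ is continuous, and the line of integration may be moved. In particular, (4) does not depend on $c>-1$. We use three positions of the line.

**Small $r$: the line $\operatorname{Re}s=-3/2$.** Moving to this line crosses only the pole of $\Gamma(s+1)$ at $s=-1$. This gives $a(\sqrt r)=e^r\bigl(g(-1)+O(\sqrt r)\bigr)$, so $a(\sqrt r)$ is bounded for $0<r\le\tau^2$.

**Large $r$: the line $\operatorname{Re}s=r$.** For $r\ge\tau^2$, put $\theta=\tau/\sqrt r\le1$. By (2) and (3),

$$
|\Gamma(r+1+it)\,g(r+it)|\le M\,\Gamma(r+1)\,e^{\tau^2+1}\,e^{-\theta|t|/2}.
$$

The last factor has integral $4/\theta=4\sqrt r/\tau$ over $\mathbb R$. Therefore, by (1),

$$
|a(\sqrt r)|\le\frac{Me^{\tau^2+1}}{2\pi}\cdot\frac{e^r\,\Gamma(r+1)}{r^{r+1}}\cdot\frac{4\sqrt r}{\tau}\le 6Me^{\tau^2}. \tag{5}
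$$

Thus $a$ is bounded on $(0,\infty)$.

**The eigenvalues: the line $\operatorname{Re}s=n$.** The function $\psi(t)=\Gamma(n+1+it)\,g(n+it)$ is continuous and integrable. With $r=e^u$, formula (4) reads

$$
a(\sqrt r)\,e^{-r}r^{n+1}=\frac1{2\pi}\int_{\mathbb R}\psi(t)\,e^{-itu}\,dt .
$$

Since $a$ is bounded, the left side is integrable with respect to $du=dr/r$, and its integral is $n!\,\gamma_a(n)$. By Fourier inversion, the same integral equals $\psi(0)=n!\,f(\sqrt n)$. ∎

## 3. Proof of Theorem 1

**Inclusion.** The function $p_n(r)=e^{-r}r^n/n!$ is a probability density on $(0,\infty)$, with mean and variance both equal to $n+1$. So $|\gamma_a(n)|\le\|a\|_\infty$. For $n\ge1$ we have $p_n(r)-p_{n-1}(r)=\frac{r-n}{n}\,p_{n-1}(r)$, and the Cauchy–Schwarz inequality gives

$$
|\gamma_a(n)-\gamma_a(n-1)|\le\frac{\|a\|_\infty}{\sqrt n}\le2\|a\|_\infty\bigl(\sqrt n-\sqrt{n-1}\bigr).
$$

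Summing, we get $|\gamma_a(n)-\gamma_a(m)|\le2\|a\|_\infty|\sqrt n-\sqrt m|$. Hence $\gamma_a\in\mathrm{RO}$.

**Density.** Let $\sigma\in\mathrm{RO}$. For $v\in\mathbb R$, put $h(v)=\sigma(m)$, where $m\ge0$ is the integer for which $\sqrt m$ is nearest to $|v|$ (the smaller one in case of a tie). For every $n$, this choice gives $|\sqrt m-\sqrt n|\le2\bigl||v|-\sqrt n\bigr|\le2|v-\sqrt n|$. Thus

$$
|h(v)-\sigma(n)|\le\omega_\sigma\bigl(2|v-\sqrt n|\bigr). \tag{6}
$$

The Fejér kernel $K(z)=\sin^2z/(\pi z^2)$ is even and entire, and it is a probability density on $\mathbb R$. For $z=x+iy$, both $\sin z$ and $(\sin z)/z=\int_0^1\cos(uz)\,du$ have modulus at most $e^{|y|}$. It follows that

$$
|K(x+iy)|\le\frac{2e^{2|y|}}{\pi(1+x^2)} .
$$

Hence, for $\lambda\ge1$, the integral

$$
f_\lambda(z)=\lambda\int_{\mathbb R}K\bigl(\lambda(z-v)\bigr)\,h(v)\,dv \tag{7}
$$

converges locally uniformly and defines an even entire function with $|f_\lambda(z)|\le2\|\sigma\|_\infty e^{2\lambda|\operatorname{Im}z|}$.

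Proposition 2 provides a bounded symbol $a_\lambda$ with $\gamma_{a_\lambda}(n)=f_\lambda(\sqrt n)$ for all $n$. By (6),

$$
\|\gamma_{a_\lambda}-\sigma\|_\infty\le\int_{\mathbb R}K(u)\,\omega_\sigma\bigl(2|u|/\lambda\bigr)\,du . \tag{8}
$$

Since $\omega_\sigma\le2\|\sigma\|_\infty$, the right side tends to $0$ as $\lambda\to\infty$, by dominated convergence.

**The C\*-algebra.** The map $\sigma\mapsto\operatorname{diag}(\sigma)$ is an isometric \*-homomorphism from $\ell^\infty$ to the bounded operators on $\mathcal F^2$, and it sends $\gamma_a$ to $T_a$. It therefore maps the C\*-algebra $\mathrm{RO}$ onto the norm closure of $\{T_a:a\in L^\infty(0,\infty)\}$. This closure is thus the C\*-algebra generated by the $T_a$. ∎

## 4. A formula for the symbols

Moving the line in (4) all the way to the left turns the symbol into a power series.

**Proposition 3.** *The symbol constructed in Proposition 2 is*

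$$
a(x)=e^{x^2}\sum_{k=0}^\infty f\bigl(i\sqrt{k+1}\bigr)\frac{(-x^2)^k}{k!}, \tag{9}
$$

*and it satisfies $\|a\|_\infty\le Me^{4\tau^2}$.*

*Proof.* We use the bound $|g(s)|\le Me^{\tau\sqrt{|s|}}\le Me^{(\tau^2+|s|)/2}$. Fix $r>0$ and move the line in (4) to $\operatorname{Re}s=-N-\frac12$, where $N\ge1$ is an integer. The residue of the integrand at $s=-k-1$, for $0\le k<N$, is

$$
g(-k-1)\frac{(-r)^k}{k!}=f\bigl(i\sqrt{k+1}\bigr)\frac{(-r)^k}{k!}.
$$

At a point $s=-N-\frac12+it$ of the new line,

$$
|\Gamma(s+1)|=\frac{|\Gamma(\frac12+it)|}{\prod_{j=1}^N|\frac12-j+it|}\le\frac{2^N}{N!}\,\bigl|\Gamma(\tfrac12+it)\bigr| .
$$

Also $|\Gamma(\frac12+it)|=O(e^{-|t|})$ by (3). The integral over the new line is therefore $O\bigl((2\sqrt e\,r)^N/N!\bigr)$, which tends to $0$ as $N\to\infty$. This proves (9).

For $r\le\tau^2$, estimating (9) term by term gives

$$
|a(\sqrt r)|\le M\exp\Bigl(\frac{\tau^2+1}{2}+(1+\sqrt e)\,r\Bigr)\le Me^{4\tau^2}.
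$$

For $r\ge\tau^2$, the bound $Me^{4\tau^2}$ follows from (5). ∎

Applying Proposition 3 to the function $f_\lambda$ in (7) gives the formula asked for in [4].

**Corollary 4.** *For $\sigma\in\mathrm{RO}$ and $\lambda\ge1$, the symbol*

$$
a_\lambda(x)=e^{x^2}\sum_{k=0}^\infty f_\lambda\bigl(i\sqrt{k+1}\bigr)\frac{(-x^2)^k}{k!}
$$

*depends linearly on $\sigma$ and satisfies $\|a_\lambda\|_\infty\le2e^{16\lambda^2}\|\sigma\|_\infty$. As $\lambda\to\infty$, the sequences $\gamma_{a_\lambda}$ converge uniformly to $\sigma$, with the error bound (8).*
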